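\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage{thmtools}
\usepackage{thm-restate}

\title{A short proof of Lee's formulas for the Frobenius transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{symmetric functions, restriction coefficients, exponential formula, Lyndon words}
\subjclass{05E05}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Fa}{\mathscr{F}}
\newcommand{\Fs}{\mathscr{F}_{\mathrm{Sur}}}
\newcommand{\F}[1]{\Fa\left\{#1\right\}}
\newcommand{\FSur}[1]{\Fs\left\{#1\right\}}
\newcommand{\FSurInv}[1]{\Fs^{-1}\left\{#1\right\}}
\DeclareMathOperator{\Lyndon}{Lyndon}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
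\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Lee's formulas for the surjective Frobenius transform in the complete homogeneous, elementary, and power sum bases, and for its inverse in the first two of these bases. Each of the five formulas is obtained by evaluating one generating series on a single cycle. No plethysm is used.

We also reprove Lee's operator expansion and his vanishing theorems for the restriction coefficients $r_\lambda^\mu$. In particular, we show that the condition $|\lambda\cap\hat\mu|\geq 2|\hat\mu|-|\lambda|$, which is necessary for $r_\lambda^\mu>0$, comes from counting the one-element fibers of a function.
\end{abstract}
\maketitle

\section{Introduction}
Let $\lambda$ and $\mu$ be partitions, and put $n=|\mu|$. Permutation matrices make the Schur module $\mathbb{S}^\lambda\C^n$ into a representation of $\Sym_n$, and the number of times that it contains the Specht module $V_\mu$ is the \emph{restriction coefficient} $r_\lambda^\mu$. In 2023, Lee \cite{Lee} studied these numbers through the \emph{Frobenius transform}, the linear map from symmetric functions to symmetric power series given by
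\[\F{s_\lambda}=\sum_\mu r_\lambda^\mu s_\mu .\]
Write $H(u)=\sum_{r\geq0}h_ru^r$ and $H=H(1)$. The \emph{surjective Frobenius transform} is $\FSur{f}=\F{f}/H$.

The main results of \cite{Lee} are three formulas for $\Fs$ and two for its inverse. We will derive all five from one elementary lemma, proved in Section~\ref{section:multiplicative}. The first three are the subject of Section~\ref{section:forward}. Here $\N=\{0,1,2,\ldots\}$, $[\ell]=\{1,\ldots,\ell\}$, and $|j|=j_1+\cdots+j_\ell$ for $j\in\N^\ell$.

\begin{restatable}[{\cite[Theorem~1.4]{Lee}}]{theorem}{thmforward}\label{theorem:forward}
The following hold for every partition $\lambda$ with $\ell$ parts.
\begin{enumerate}[label=(\alph*)]
\item With $M$ ranging over the maps $\N^\ell\setminus\{0\}\to\N$ that satisfy $\sum_jM(j)\,j=\lambda$,
\[\FSur{h_\lambda}=\sum_M\prod_jh_{M(j)}.\]
\item With $M$ ranging over the maps $\{0,1\}^\ell\setminus\{0\}\to\N$ that satisfy $\sum_jM(j)\,j=\lambda$,
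\[\FSur{e_\lambda}=\sum_M\ \prod_{|j|\text{ even}}h_{M(j)}\prod_{|j|\text{ odd}}e_{M(j)}.\]
\item With $\pi$ ranging over the set partitions of $[\ell]$,
\[\FSur{p_\lambda}=\sum_\pi\prod_{U\in\pi}q_U,\qquad\text{where}\quad q_U=\sum_{d\mid\gcd\{\lambda_i\colon i\in U\}}d^{|U|-1}p_d.\]
\end{enumerate}
\end{restatable}

Part (a) implies that $\FSur{f}$ is a symmetric function with the same leading term as $f$, so that $\Fs$ is invertible (Corollary~\ref{corollary:leading}). In Section~\ref{section:inverse}, we will prove the two formulas for the inverse. Let $\Lyndon(A)$ be the set of Lyndon words over an ordered alphabet $A$. Give the letter $i\in[\ell]$ the weight $t_i$ and the letter $(i,i')\in[\ell]^2$ the weight $t_it_{i'}$, and let $t^w$ be the product of the weights of the letters of a word $w$.

\begin{restatable}[{\cite[Section~7]{Lee}}]{theorem}{thminverse}\label{theorem:inverse}
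For every $\ell\geq1$, with $[\ell]^2$ ordered lexicographically,
\begin{enumerate}[label=(\alph*)]
\item $\displaystyle\FSurInv{\prod_{i=1}^\ell H(t_i)^{-1}}=\prod_{w\in\Lyndon([\ell])}H(t^w)^{-1}$;
\item $\displaystyle\FSurInv{\prod_{i=1}^\ell H(t_i)}=\prod_{w\in\Lyndon([\ell])}H(t^w)\prod_{w\in\Lyndon([\ell]^2)}H(t^w)^{-1}$.
\end{enumerate}
\end{restatable}

Parts (a) and (b) of Theorem~\ref{theorem:forward} go back, in equivalent form, to Orellana and Zabrocki \cite[Equation~(6)]{OZ}; for (a), see also \cite{Harman} and \cite[Section~5]{Thibon}. Our computation of these two parts is Lee's, carried out once with arbitrary exponents. The gain is that the other three formulas now take a few lines each.

Lee proves Theorem~\ref{theorem:forward}(c) by expanding in falling factorials with Stirling numbers and then reorganizing a triple sum. We instead read off one coefficient of an exponential. He proves Theorem~\ref{theorem:inverse} by computing the adjoint of $\Fs^{-1}$. This requires Littlewood's formula $r_\lambda^\mu=\langle s_\lambda,s_\mu[H]\rangle$ \cite{Littlewood}, Cadogan's plethystic inverse of $H-1$ \cite{Cadogan}, Witt's formula, several rules of plethystic calculus, and a calculation with the M\"obius function. Thibon's treatment of $\Fs^{-1}$ \cite[Section~10]{Thibon} also goes through duality and plethystic inversion. We instead apply $\Fs$ to the right-hand sides, and need none of these tools. The closest precedent is the case $\ell=1$ of Theorem~\ref{theorem:inverse}(b), which is obtained in \cite[Section~8]{Thibon} from the identity $(1-t^2)/(1-t)=1+t$. Our proof extends that calculation to all $\ell$.

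Finally, in Section~\ref{section:vanishing}, we will give short proofs of the other theorems stated in the introduction of \cite{Lee}: an expansion of $\Fs$ in skewing operators and three vanishing results.

\section{Preliminaries}\label{section:preliminaries}
We follow the notation of \cite[Chapter~I]{Macdonald}, except that $\lambda^T$ is the transpose of $\lambda$. Let $\Lambda$ be the ring of symmetric functions over $\mathbb{Z}$, and let $\Lambda_\Q=\Lambda\otimes\Q$. Fix variables $t=(t_1,\ldots,t_\ell)$ and put $t^j=t_1^{j_1}\cdots t_\ell^{j_\ell}$. The letter $u$ will always stand for a monomial $t^j$ with $j\neq0$. There are finitely many of these in each degree, so all our infinite products converge. Linear maps such as $\Fa$ act on $\Lambda_\Q[[t]]$ one coefficient at a time. Recall that
\begin{equation}\label{equation:H}
H(u)=\exp\Biggl(\sum_{d\geq1}\frac{p_d}{d}u^d\Biggr),\qquad E(u):=\sum_{r\geq0}e_ru^r=H(-u)^{-1}.
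\end{equation}

For $\sigma\in\Sym_n$ and $f\in\Lambda_\Q[[t]]$, let $f(\sigma)\in\Q[[t]]$ be the value of $f$ at the eigenvalues of the permutation matrix $P_\sigma$. The map $f\mapsto f(\sigma)$ is a continuous $\Q[[t]]$-algebra homomorphism. The character of $\mathbb{S}^\lambda\C^n$ is $\sigma\mapsto s_\lambda(\sigma)$, and the Frobenius characteristic sends the character of $V_\mu$ to $s_\mu$. By linearity, the definition of $\Fa$ therefore reads
\begin{equation}\label{equation:definition}
\F{f}=\sum_\mu f(\sigma_\mu)\frac{p_\mu}{z_\mu}.
\end{equation}
Here $\sigma_\mu$ has cycle type $\mu$, and $z_\mu=\prod_dd^{m_d}m_d!$ if $\mu$ has $m_d$ parts equal to $d$.

\section{The Frobenius transform of a multiplicative series}\label{section:multiplicative}
\begin{defi}
A series $f\in\Lambda_\Q[[t]]$ is \emph{multiplicative}, with \emph{cycle values} $a_1,a_2,\ldots\in\Q[[t]]$, if $f(\sigma_\mu)=\prod_ia_{\mu_i}$ for every partition $\mu$.
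\end{defi}

\begin{exam}\label{example:cycles}
The matrix $P_\sigma$ has one diagonal block for each cycle of $\sigma$. The block $P$ of a $d$-cycle has $\det(1-uP)=1-u^d$, and the trace of $P^k$ is $d$ if $d\mid k$ and $0$ otherwise. Since $H(u)(\sigma)=\det(1-uP_\sigma)^{-1}$ and $p_k(\sigma)=\operatorname{tr}P_\sigma^k$, we obtain two multiplicative series:
\begin{itemize}
\item $H(u)$, with $a_d=(1-u^d)^{-1}$;
\item $\exp(up_k)$, with $a_d=\exp(du)$ if $d\mid k$ and $a_d=1$ otherwise.
\end{itemize}
Products and quotients of these are multiplicative too, and their cycle values are the corresponding products and quotients.
\end{exam}

The following is the classical exponential formula for the cycle index of the symmetric groups (see \cite[Chapter~5]{Stanley}).

\begin{lemma}\label{lemma:cycle}
If $f$ is multiplicative with cycle values $a_d$, then
\[\FSur{f}=\exp\Biggl(\sum_{d\geq1}(a_d-1)\frac{p_d}{d}\Biggr).\]
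\end{lemma}
\begin{proof}
By \eqref{equation:definition},
\[\F{f}=\prod_{d\geq1}\sum_{m\geq0}\frac{(a_dp_d)^m}{d^m\,m!}=\exp\Biggl(\sum_{d\geq1}a_d\frac{p_d}{d}\Biggr).\]
Divide by $H=\exp(\sum_dp_d/d)$.
\end{proof}

For a product of the series $H(u)$, computing $\Fs$ thus amounts to multiplying out a product in $\mathbb{Z}[[t]]$.

\begin{prop}\label{proposition:euler}
Let $\alpha_u$ and $\beta_u$ be integers such that
\[\prod_u(1-u)^{-\alpha_u}=1+\sum_u\beta_uu.\]
Then
\[\FSur{\prod_uH(u)^{\alpha_u}}=\prod_uH(u)^{\beta_u}.\]
\end{prop}
\begin{proof}
The cycle values are $a_d=\prod_u(1-u^d)^{-\alpha_u}$. Substituting $t_i^d$ for each $t_i$ in the hypothesis gives $a_d-1=\sum_u\beta_uu^d$. Now apply Lemma~\ref{lemma:cycle} and \eqref{equation:H}.
\end{proof}

\begin{rema}
In the language of \cite{Lee}, Proposition~\ref{proposition:euler} expresses that $\Fs$ is adjoint to plethysm by $H-1$. We will not use this interpretation.
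\end{rema}

\section{Formulas for the surjective Frobenius transform}\label{section:forward}
We can now prove the first three formulas.

\thmforward*

\begin{proof}
(a) Since $\prod_i(1-t_i)^{-1}=\sum_{j\in\N^\ell}t^j$, Proposition~\ref{proposition:euler} gives
\begin{equation}\label{equation:hseries}
\FSur{\prod_{i=1}^\ell H(t_i)}=\prod_{j\in\N^\ell\setminus\{0\}}H(t^j).
\end{equation}
Compare the coefficients of $t^\lambda$.

(b) Since $\prod_i(1-t_i)=\sum_{j\in\{0,1\}^\ell}(-1)^{|j|}t^j$, Proposition~\ref{proposition:euler} shows that $\Fs$ sends $\prod_iH(t_i)^{-1}$ to $\prod_jH(t^j)^{(-1)^{|j|}}$, where $j$ runs over $\{0,1\}^\ell\setminus\{0\}$. Replacing each $t_i$ by $-t_i$ turns this into
\begin{equation}\label{equation:eseries}
\FSur{\prod_{i=1}^\ell E(t_i)}=\prod_{|j|\text{ even}}H(t^j)\prod_{|j|\text{ odd}}E(t^j).
\end{equation}
Compare the coefficients of $t^\lambda$.

(c) The coefficient of $t_1\cdots t_\ell$ in $f=\prod_i\exp(t_ip_{\lambda_i})$ is $p_\lambda$, so we may work modulo $t_1^2,\ldots,t_\ell^2$. By Example~\ref{example:cycles}, the cycle values of $f$ are
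\[a_d\equiv\prod_{i\colon d\mid\lambda_i}(1+dt_i).\]
Write $t_U=\prod_{i\in U}t_i$ for nonempty $U\subseteq[\ell]$. The coefficient of $t_U$ in $a_d$ is $d^{|U|}$ if $d$ divides $\lambda_i$ for all $i\in U$, and is $0$ otherwise. Hence Lemma~\ref{lemma:cycle} gives
\[\FSur{f}\equiv\exp\Biggl(\sum_Uq_Ut_U\Biggr)\equiv\prod_U(1+q_Ut_U).\]
The coefficient of $t_1\cdots t_\ell$ on the right is $\sum_\pi\prod_{U\in\pi}q_U$.
\end{proof}

\begin{coro}[{\cite[Section~3]{Lee}; see also \cite[Section~7]{Thibon}}]\label{corollary:leading}
If $f\in\Lambda$ has degree $n$, then $\FSur{f}-f$ is a symmetric function with no terms of degree $n$ or more. Consequently, $\Fs\colon\Lambda\to\Lambda$ is a bijection.
\end{coro}
\begin{proof}
The sum in Theorem~\ref{theorem:forward}(a) is finite, and the term indexed by $M$ has degree $\sum_jM(j)\leq\sum_jM(j)|j|=|\lambda|$. Equality forces $M$ to be supported on the unit vectors, and then the term is $h_\lambda$. So $\Fs$ is unitriangular in the basis $\{h_\lambda\}$.
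\end{proof}

\section{Formulas for the inverse}\label{section:inverse}
We need one standard fact about words \cite[Chapter~5]{Lothaire}, and we include its proof. Words are compared lexicographically, with a proper prefix counting as smaller.

\begin{defi}
A \emph{Lyndon word} is a nonempty word that is smaller than all of its other nonempty suffixes.
\end{defi}

\begin{lemma}[Chen--Fox--Lyndon \cite{CFL}]\label{lemma:cfl}
Every word can be written in exactly one way as a concatenation $w_1\cdots w_r$ of Lyndon words with $w_1\geq\cdots\geq w_r$.
\end{lemma}
\begin{proof}
We induct on the length, the empty word being trivial. Let $v$ be the smallest nonempty suffix of $w=w'v$. In any such factorization of $w$, each nonempty suffix of $w$ begins with a nonempty suffix of some $w_i$, so it is at least $w_i\geq w_r$. Thus $w_r=v$, and uniqueness follows by induction.

For existence, note that $v$ is a Lyndon word. If $w'$ is nonempty, factor it and let $y$ be its last factor. We must show that $y\geq v$. Suppose that $y<v$. Since $yv>v$ by the choice of $v$, this forces $v=yv'$ with $v'$ nonempty. But then $yv>yv'$ gives $v>v'$, contrary to the choice of $v$.
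\end{proof}

\thminverse*

\begin{proof}
Let $T=t_1+\cdots+t_\ell$. The weights of the letters sum to $T$ in the alphabet $[\ell]$ and to $T^2$ in the alphabet $[\ell]^2$. Summing $t^w$ over all words and applying Lemma~\ref{lemma:cfl}, we get
\[\prod_{w\in\Lyndon([\ell])}\frac{1}{1-t^w}=\frac{1}{1-T},\qquad\prod_{w\in\Lyndon([\ell]^2)}\frac{1}{1-t^w}=\frac{1}{1-T^2}.\]
Now apply Proposition~\ref{proposition:euler} to the right-hand sides of (a) and (b). In (a), the product $\prod_u(1-u)^{-\alpha_u}$ equals $1-T$, so the image under $\Fs$ is $\prod_iH(t_i)^{-1}$. In (b), it equals $(1-T^2)/(1-T)=1+T$, so the image is $\prod_iH(t_i)$.
\end{proof}

As in \cite{Lee}, part (a) can be restated as a count of words. Let $\pi(w)$ be the partition whose parts are the multiplicities of the distinct Lyndon factors of $w$.

\begin{coro}[{\cite[Section~7]{Lee}}]\label{corollary:words}
For $\lambda\in\N^\ell$, with $w$ ranging over the words over $[\ell]$ that satisfy $t^w=t^\lambda$,
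\[\FSurInv{e_\lambda}=\sum_w(-1)^{|\lambda|-|\pi(w)|}e_{\pi(w)}.\]
\end{coro}
\begin{proof}
We have $H(u)^{-1}=\sum_r(-1)^re_ru^r$. So by Lemma~\ref{lemma:cfl}, the right-hand side of Theorem~\ref{theorem:inverse}(a) is the sum of $(-1)^{|\pi(w)|}e_{\pi(w)}t^w$ over all words. Compare the coefficients of $t^\lambda$.
\end{proof}

\begin{exam}
For $\lambda=(2,1)$, the factored words are $(112)$, $(12)(1)$, and $(2)(1)(1)$, so $\FSurInv{e_2e_1}=e_1-e_1^2+e_2e_1$. This agrees with Theorem~\ref{theorem:forward}(b), by which $\Fs$ sends $e_1$, $e_1^2$, and $e_2e_1$ to $e_1$, $e_1^2+e_1$, and $e_2e_1+e_1^2$.
\end{exam}

\section{The operator expansion and the vanishing theorems}\label{section:vanishing}
In this section, we will use the Pieri rules and the Cauchy identities
\[\prod_iH(u_i)=\sum_\nu s_\nu(u_1,u_2,\ldots)\,s_\nu,\qquad\prod_iE(u_i)=\sum_\nu s_{\nu^T}(u_1,u_2,\ldots)\,s_\nu\]
\cite[Sections~I.4 and I.5]{Macdonald}. Write $g^\perp$ for the adjoint of multiplication by $g$. The plethysm $s_\nu[h_2+h_3+\cdots]$ is, by definition, $s_\nu$ evaluated at all monomials of degree at least $2$. It has no terms of degree below $2|\nu|$, so the following sum is finite.

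\begin{theorem}[{\cite[Theorem~1.1]{Lee}}]\label{theorem:expansion}
Every $f\in\Lambda$ satisfies
\[\FSur{f}=\sum_\nu s_\nu\,(s_\nu[h_2+h_3+\cdots])^\perp f.\]
\end{theorem}
\begin{proof}
As $\ell$ varies, the coefficients of $K=\prod_{i=1}^\ell H(t_i)$ span $\Lambda$, so we may take $f=K$. The Cauchy identity says that $\langle g,K\rangle=g(t_1,\ldots,t_\ell)$, whence $g^\perp K=g(t_1,\ldots,t_\ell)K$. Using it again, we find that the right-hand side is
\[K\sum_\nu s_\nu\bigl(t^j\colon|j|\geq2\bigr)\,s_\nu=K\prod_{|j|\geq2}H(t^j).\]
This is $\FSur{K}$ by \eqref{equation:hseries}.
\end{proof}

Lee deduces the next theorem from Theorem~\ref{theorem:expansion}. We will argue directly. Sorting functions by their image is borrowed from \cite[Section~3]{Lee}, and the one-element fibers below play the part of the missing term $h_1$ in Theorem~\ref{theorem:expansion}. Let $\hat\mu=(\mu_2,\mu_3,\ldots)$, and let $\lambda\cap\mu$ denote the intersection of Young diagrams. The \emph{stable restriction coefficient} $a_\lambda^\mu$ is the value of $r_\lambda^{(n-|\mu|,\mu_1,\mu_2,\ldots)}$ for large $n$.

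\begin{theorem}[{\cite[Theorems~1.2 and 1.3]{Lee}}]\label{theorem:vanishing}
We have $r_\lambda^\mu=0$ whenever $|\lambda\cap\hat\mu|<2|\hat\mu|-|\lambda|$, and $a_\lambda^\mu=0$ whenever $|\lambda\cap\mu|<2|\mu|-|\lambda|$.
\end{theorem}
\begin{proof}
The second claim is the first applied to $(n-|\mu|,\mu_1,\mu_2,\ldots)$. For the first, suppose that $r_\lambda^\mu>0$, and put $m=|\lambda|$ and $n=|\mu|$. By Schur--Weyl duality, $V_\lambda\otimes V_\mu$ occurs in $(\C^n)^{\otimes m}$, which is the permutation module of $\Sym_m\times\Sym_n$ on the functions $[m]\to[n]$. By Frobenius reciprocity, $V_\lambda\otimes V_\mu$ contains a nonzero vector fixed by the stabilizer of some function $\varphi$.

Suppose that $\varphi$ has $s$ nonempty fibers, of which $a$ have one element. Then $m\geq a+2(s-a)$, that is, $s-a\leq m-s$. After relabeling, the image of $\varphi$ is $[s]$ and $\varphi^{-1}(i)=\{i\}$ for $i\leq a$. The stabilizer then contains the group $\Sym_{n-s}$ permuting $[n]\setminus[s]$, as well as the diagonal copy of $\Sym_a$.

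By the Pieri rule, the $\Sym_{n-s}$-fixed subspace of $V_\mu$ is the sum of the $\Sym_s$-modules $V_\kappa$ for which $|\kappa|=s$ and $\mu/\kappa$ is a horizontal strip. So for one such $\kappa$, the module $V_\lambda\otimes V_\kappa$ has a nonzero $\Sym_a$-fixed vector. Specht modules are self-dual, so the restrictions of $V_\lambda$ and $V_\kappa$ to $\Sym_a$ share a constituent $V_\rho$. The branching rule gives $\rho\subseteq\lambda\cap\kappa$, and $\hat\mu\subseteq\kappa$ because $\mu/\kappa$ is a horizontal strip. Thus every cell of $\hat\mu$ outside $\lambda$ is a cell of $\kappa$ outside $\rho$, and
\[|\hat\mu|-|\lambda\cap\hat\mu|\leq s-a\leq m-s\leq|\lambda|-|\hat\mu|.\qedhere\]
\end{proof}

Like Lee, we derive the last theorem from the formula for elementary symmetric functions, but we shorten the deduction by setting each $t_i$ equal to $1$. The final step is the hook condition of Berele and Regev \cite{BR}. Let $D(\mu)$ be the side length of the largest square contained in $\mu$.

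\begin{theorem}[{\cite[Theorem~1.5]{Lee}}]\label{theorem:durfee}
Fix a partition $\mu$ and an integer $k\geq1$. Then $r_\lambda^\mu>0$ for some $\lambda$ with $\lambda_1\leq k$ if and only if $D(\mu)\leq2^{k-1}$.
\end{theorem}
\begin{proof}
Let $N=2^{k-1}$ and $E=E(1)$. Take $\ell=k$ in \eqref{equation:eseries}, multiply by $H$, and extract the coefficient of $s_\mu$. By the second Cauchy identity, the left-hand side becomes $\sum_{\lambda_1\leq k}r_\lambda^\mu s_{\lambda^T}(t_1,\ldots,t_k)$. This sum is finite, since $r_\lambda^\mu=0$ when $\lambda$ has more than $|\mu|$ parts. Setting each $t_i=1$ gives
\[\sum_{\lambda_1\leq k}r_\lambda^\mu\,s_{\lambda^T}(1^k)=\langle s_\mu,H^NE^N\rangle.\]
Each $s_{\lambda^T}(1^k)$ here is positive, so it remains to decide when the right-hand side is positive. By the Pieri rules, this happens exactly when $\mu$ can be built by adding $N$ horizontal strips and then $N$ vertical strips, possibly empty. Any such $\mu$ has $\mu_{N+1}\leq N$. Conversely, if $\mu_{N+1}\leq N$, add the first $N$ rows one at a time and then the remaining cells one column at a time. Finally, $\mu_{N+1}\leq N$ is equivalent to $D(\mu)\leq N$.
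\end{proof}

\end{document}
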